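\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remn}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\epsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Higher order intersections via curves on a surface]
{Higher order intersection numbers of 2-spheres\\ via curves on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Schneiderman--Teichner invariant $\tau(f)$ of a
map $f:S^2\to X^4$ is well defined and homotopy invariant. After the double
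points of $f$ are resolved, Whitney circles become disjoint curves on a surface.
Two systems of Whitney disks then differ by a symmetric matrix of winding
numbers, which cancels because $\tau$ is antisymmetric. This one computation
replaces the separate arguments for interiors, arcs, pairings and sheets. On the
same surface, Dehn twists replace the transfer move in the proof that $\tau(f)$
is the complete obstruction to finding Whitney disks with interiors disjoint
from the sphere.
\end{abstract}

\maketitle

\section{Introduction}

For $n>2$, Wall's self-intersection number $\mu(f)$ decides whether a map
$f:S^n\to X^{2n}$ is homotopic to an embedding \cite{W}. For $n=2$ its vanishing
only provides Whitney disks, and these may run through $f$. Schneiderman and
Teichner \cite{ST} define $\tau(f)$ by counting the intersections of $f$ with
framed Whitney disks, each with a sign and a pair of elements of $\pi:=\pi_1X$.
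We give simpler proofs of their two theorems about this count. As in \cite{ST},
$X$ is any smooth, connected, oriented $4$-manifold, and spheres are based.

\begin{thm}\label{thm1}
Let $f:S^2\to X$ have $\mu(f)=0$. Let $T$ be the quotient of $\Z[\pi\times\pi]$
by the relations
$$
\begin{array}{crcl}
\mathrm{(BC)} & (a,b)&=&-(b,a)\\
\mathrm{(SC)} & (a,b)&=&-(a^{-1},ba^{-1})\\
\mathrm{(FR)} & (a,1)&=&(a,a)\\
\mathrm{(INT)} & (a,\lambda(f,A))&=&(a,w_2(A)\cdot 1),
\end{array}
$$
where $a,b\in\pi$ and $A$ is an immersed $S^2$, or an immersed $\RP^2$ whose
fundamental group generator maps to $a$. Then $\tau(f)\in T$ is independent of
all choices and depends only on the homotopy class of $f$.
\end{thm}

\begin{thm}\label{thm2}
The invariant $\tau(f)$ vanishes exactly when $f$ is homotopic to an immersion
whose double points are paired by framed Whitney disks with interiors disjoint
from that immersion.
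\end{thm}

The proof of Theorem~\ref{thm1} in \cite{ST} follows Freedman--Quinn \cite{FQ}
and Stong \cite{S} in changing one choice at a time; see \cite{Sch1,Sch2} for
later accounts. There is a separate four-dimensional construction for the
interiors of the disks, for their boundary arcs, for the pairing of the double
points, and for the pairing of their preimages. To move the arcs, one first
extends the definition of $\tau$ by a correction term for crossing arcs.

Here two arbitrary systems of Whitney disks are compared directly. Together
their arcs form closed curves in the plane. The winding numbers of these curves
about each other's vertices form a matrix, which is symmetric because the arcs
within each system are disjoint. The off-diagonal entries cancel by BC, and the
diagonal entries cancel against the framings. What remains is a sum of
$\RP^2$-relations (Lemma~\ref{compare}).

Theorem~\ref{thm2} comes from running this computation backwards. A Dehn twist
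of the arcs realizes an elementary symmetric matrix, that is, a BC relation. Two
such twists do the work of the transfer move of Yamasaki \cite{Y}, on which the
proof in \cite{ST} depends. Section~\ref{sec:n} records that both proofs apply
to any number of spheres. The triple invariant $\lambda(f_1,f_2,f_3)$ of
\cite{ST} is not discussed.

Several ingredients are old. Measuring a curve on a surface by the intersections
and twisting of a spanning disk goes back to Rohlin, Freedman--Kirby \cite{FK}
and Matsumoto \cite{M}. It is related to Whitney disks in \cite{CST,KPT}. The
surface in \cite{CST} is made by tubing along Whitney arcs, whereas ours is the
same for both systems being compared. The role of $\RP^2$ was discovered by
Stong \cite{S}, and the necklaces of Section~\ref{sec:thm1} are relatives of the
annuli and M\"obius bands of \cite{KPRT}. The notation by triples and the final
use of secondary Whitney disks are taken from \cite{ST}. No result of \cite{ST}
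is assumed. Beyond the standard moves on immersed surfaces, the only input is
Johnson's quadratic form on a surface \cite{J}.

\section{Preliminaries}\label{sec:prelim}

A \emph{Whitney system} for a generic immersion $f$ is a collection of immersed
Whitney disks that pair all its double points, with disjointly embedded
boundaries and with interiors transverse to $f$. The \emph{Whitney section} of
the normal bundle of a Whitney disk $W$ over $\partial W$ is tangent to $f$ along
one arc and normal to $f$ along the other. The relative Euler number
$\omega(W)\in\Z$ is the \emph{twisting}, and $W$ is \emph{framed} if
$\omega(W)=0$. The disks of a Whitney system need not be framed.

We use three facts. The first two are in \cite[Ch.~1]{FQ}.

\begin{enumerate}
\item[(P1)] Every homotopy class contains a generic immersion whose double
points have signed sum zero, and we consider only these. Two homotopic ones are
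related by isotopies, finger moves and inverses of finger moves. A finger move
creates two double points, paired by a small framed Whitney disk whose interior
misses the sphere. If $\mu(f)=0$, then $f$ has a Whitney system.

\item[(P2)] A boundary twist rotates a collar of $W$ once around $f$ along one
Whitney arc. It changes $\omega(W)$ by $\pm1$ and adds one intersection, of
either desired sign, with that sheet. An interior cusp changes $\omega(W)$ by
$\pm2$. Tubing $W$ into an immersed sphere $A$ changes $\omega(W)$ by $w_2(A)$
modulo~$2$.

\item[(P3)] Let $\xi$ be a nowhere zero vector field on a compact oriented
surface $\Sigma$. There is a function $q:H_1(\Sigma;\Z/2)\to\Z/2$ with
$$
q(x+y)=q(x)+q(y)+x\cdot y,\qquad q(\gamma)=\rot(\gamma)+1
$$
for all classes $x,y$ and all simple closed curves $\gamma$. Here $\rot$ is the
rotation number relative to $\xi$. This is Johnson's theorem \cite{J}. (He
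treats closed spin surfaces; the spin structure given by $\xi$ extends to the
double of $\Sigma$.)
\end{enumerate}

\section{The invariant $\tau$}\label{sec:tau}

Let $F_1:S^2\to\wt X$ be the based lift of $f$ to the universal cover. The other
lifts are $F_a:=a^{-1}F_1$, for $a\in\pi$. For $A\in\pi_2X=H_2\wt X$ we have
$\lambda(f,A)=\sum_c(A\cdot F_c)\,m_c$, where $m_c$ denotes the basis element
$c$ of $\Z[\pi]$.

Write $(a,b,c)$ for the triple of lifts $(F_a,F_b,F_c)$ up to deck
transformations, so that $(a,b,c)=(ag,bg,cg)$. Identify the pair $(a,b)$ with
$(1,a,b)$. Then BC and SC say that $(a,b,c)$ is antisymmetric, and FR says that
$(a,b,a)=(a,b,b)$. By antisymmetry, twice this last element is zero. Let $T_0$
be the quotient by BC, SC, FR and the INT relations for spheres only.

To record intersections and twisting together, put
$$
H:=\frac{\Z[\pi]\oplus(\Z/2)\,\theta}
{\langle\,\lambda(f,A)+w_2(A)\theta\;:\;A\in\pi_2X\,\rangle},
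\qquad H_{ab}:=H/\langle m_a-\theta,\ m_b-\theta\rangle .
$$
Deck transformations act on $H$, permuting the $m_c$ as they permute the $F_c$
and fixing $\theta$. By FR and INT there is a homomorphism
$$
H_{ab}\to T_0,\quad \eta\mapsto(a,b,\eta),\qquad\text{with}\quad
m_c\mapsto(a,b,c),\quad\theta\mapsto(a,b,b).
$$
It satisfies $(b,a,\eta)=-(a,b,\eta)$. Applying a deck transformation to all
three entries leaves $(a,b,\eta)$ unchanged.

Now let $g^2=1$. A map $A:\RP^2\to X$ representing $g$ is covered by a map
$\wt A:S^2\to\wt X$ with $\wt A(-u)=g\wt A(u)$. One computes $\lambda(f,A)$ by
picking one of the two preimages in $S^2$ of each intersection point. The other
preimage gives $-m_{cg}$ in place of $m_c$, and
$-(1,g,cg)=-(g,1,c)=(1,g,c)$. Hence
$$
\rho(g):=(1,g,\lambda(f,A)+w_2(A)\theta)\in T_0
$$
is well defined. It is unchanged by homotopies of $A$, during which intersection
points appear and disappear in cancelling pairs. In fact it does not depend on
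$A$. Since $\wt X$ is simply connected, two choices can be homotoped to agree on
$\RP^1$, and then they differ by a sphere. Reflecting $S^2$ shows that
$\rho(g)=-\rho(g)$, and the constant map shows that $\rho(1)=0$. By definition,
$$
T=T_0/\langle\rho(g):g^2=1\rangle .
$$

Orient every Whitney arc from its positive end to its negative end. For a
Whitney disk $W$, choose a lift $\wt W$ and call one of its two arcs the
\emph{first}. This arc orients $\partial W$, and hence $W$. If the first arc of
$\wt W$ lies on $F_a$ and the second on $F_b$, we say that $W$ has \emph{type}
$(a,b)$ and \emph{value}
$$
\eta(W):=\sum_c(\Int\wt W\cdot F_c)\,m_c+\omega(W)\theta\ \in H_{ab}.
$$

\begin{defi}
For a Whitney system $\W=\{W_i\}$ with types $(a_i,b_i)$, let
$$
\tau(\W):=\sum_i(a_i,b_i,\eta(W_i))\in T_0 ,
$$
and let $\tau(f)$ be its image in $T$.
\end{defi}

Each summand is independent of the lift and of the choice of first arc. By (P2),
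boundary twists do not change values. For framed disks, lifted so that $a_i=1$,
this is the count of \cite{ST}.

\begin{remn}
In \cite{ST} Whitney arcs may also cross. In our notation, a crossing of sign
$\alpha\cdot\beta=\pm1$ between first arcs $\alpha,\beta$ of types $(1,g)$ and
$(1,h)$ contributes $\pm(1,g,h)$ there. This reduces to the definition above.
Take the crossing nearest the positive end of $\beta$, and push $\alpha$, with a
collar of its disk, off that end. This changes $\alpha$ by $\pm$ a small
counterclockwise circle about the end. So the crossing is traded for one
interior intersection with the same contribution.
\end{remn}

\section{Resolving the double points}\label{sec:surface}

Call the preimages of the double points \emph{marked points}. A marked point
$x\in S^2$ has the sign $\e_x$ of its double point. It also has a \emph{label}
$g_x\in\pi$, determined by the condition that the other sheet through $F_1(x)$
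belongs to $F_{g_x}$. The two ends of a Whitney arc have equal labels and
opposite signs.

Near each double point choose a chart $(z,w)\in\C^2$ in which the image of $f$
is the union of the two axes, with their complex orientations. The chart
preserves orientation exactly when the double point is positive. Let
$D_x\subset S^2$ be the resulting unit disk about $x$. Remove from
$S^2=\C\cup\{\infty\}$ the interiors of the $D_x$ and of one further disk, about
$\infty$. This leaves a planar surface $S\subset\C$.

Choose a nowhere zero normal field $v$ along $f(S)$ that equals $(0,1/z)$ on the
$z$-axis and $(1/w,0)$ on the $w$-axis near the circles $\partial D_x$. There is
no obstruction, because nothing is prescribed on the outer boundary of $S$. For
small $\delta>0$, push $f(S)$ off $f$ by $\delta v$, and at each double point
attach the \emph{neck}
$$
\{zw=\delta,\ |z|\le1,\ |w|\le1\}.
$$
The result is an oriented surface $\Sigma\subset X$ disjoint from $f$. We regard
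$S$ as part of $\Sigma$. The preimage $\wt\Sigma\subset\wt X$ consists of lifted
necks and of copies $S_a$ of $S$, one parallel to each $F_a$.

Extend $v$ over each neck as the section of the normal bundle with
$d(zw)(v)=1$. Let $\xi$ be a nowhere zero tangent field on $\Sigma$ equal to
$(1,-w/z)$ on each neck; again there is no obstruction. It gives a form $q$ as
in (P3). Together $\xi$ and $v$ frame $TX|_\Sigma$, and so define a relative
class $w_2\in H^2(X,\Sigma;\Z/2)$. Every $1$-cycle in $\wt\Sigma$ bounds a chain
$D$ in $\wt X$, and two such chains differ by a class in $H_2\wt X=\pi_2X$. We
therefore get an equivariant homomorphism
$$
L:H_1\wt\Sigma\to H,\qquad
L(\partial D):=\sum_c(D\cdot F_c)\,m_c+w_2(D)\theta .
$$

Call a Whitney system \emph{standard} if it satisfies two conditions. First, its
arcs lie in $S$, except for the radii $[0,1]\subset D_x$ at their ends. Second,
each disk has a collar made of the segments from $f$ to $\Sigma$ in the
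direction $v$, together with the real regions $\{0\le z,w\le1,\ zw\le\delta\}$
at its two corners. The inner edge of this collar is a simple closed curve
$\gamma\subset\Sigma$, the \emph{Whitney curve}. It consists of two arcs in $S$
and two real hyperbolas, each crossing a neck. The Whitney curves of a system
are disjoint. Conversely, such arcs determine a collar, which extends to a
Whitney disk whenever $\gamma$ lifts to a closed curve.

Any two Whitney systems can be made standard for one surface $\Sigma$ without
changing their values. Indeed, a corner of a Whitney disk is the quadrant
$z,w\ge0$ in some chart of the above kind. The germs of any two such charts are
isotopic through such charts, by linearizing and using that $GL_2^+(\R)$ is
connected. So an isotopy preserving the image of $f$ puts the corners of a
system into the quadrants of our charts. Rescale the charts, and choose the disk
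about $\infty$, so that the first condition holds. Boundary twists and an isotopy
now make each disk leave $f$ in the direction $v$. Finally take $\delta$ small.

The next lemma contains all the four-dimensional geometry of the comparison.

\begin{lem}\label{local}
\begin{enumerate}
\item[(i)] The counterclockwise circle $c_x=\partial D_x$ in $S_1$ has
$L(c_x)=\e_x(m_{g_x}-m_1)+\theta$. The form $q$ vanishes on all cycles in $S$.
\item[(ii)] A standard Whitney disk with lifted Whitney curve $\gamma$ has value
$\eta(W)=L(\gamma)+q(\gamma)\theta$.
\item[(iii)] If $g^2=1$ and $\beta$ is a path in $\wt\Sigma$ from a point to its
image under $g$, then $(1,g,L(\beta+g\beta))=\rho(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The circles $c_x$ at the two ends of a neck are homologous to each other's
negatives, so we may assume that $x$ lies on the $z$-axis. Then $c_x$ bounds the
disk $\{(z,\delta\bar z):|z|\le1\}$. This disk meets the $w$-axis with sign
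$\e_x$ and the $z$-axis with sign $-\e_x$. Along $c_x$ the framing comes from
the complex basis $(1,-w/z)$, $(0,1/z)$. It is homotopic to $(1,0)$, $(0,1/z)$,
which makes one full turn in a plane. So $w_2=1$ on the disk, and the formula
follows. Also $\rot(c_x)=\pm1$, so $q(c_x)=0$. The $c_x$ are disjoint and
generate $H_1S$, so $q$ vanishes on all cycles in $S$.

(ii) Let $W^\circ$ be $W$ without its collar. It contains all the interior
intersections with $f$, so we must show that
$w_2(W^\circ)=\omega(W)+q(\gamma)$. Let $n$ be the normal field of $\gamma$ in
$\Sigma$, and compare it across the collar with the Whitney section. Along each
of the two arcs, $n$ is parallel to $f$, and the two sections do not turn
relative to each other. Along each hyperbola, $n=\pm(iz,-iw)$ makes a quarter
turn in the normal plane $i\R\times i\R$ of the quadrant, while the Whitney
section is constant. Two quarter turns cannot add up to a nonzero number of full
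turns. So the normal Euler number of $W^\circ$ relative to $n$ is $\omega(W)$.

Now split $TX|_{W^\circ}$ into the tangent and normal bundles of $W^\circ$. The
framing along $\gamma$ determined by $\dot\gamma$, $v$ and $n$ then has
obstruction $\chi(W^\circ)+\omega(W)=1+\omega(W)$. It differs from the framing
given by $\xi$ and $v$ by $\rot(\gamma)$ turns. Hence
$w_2(W^\circ)=1+\omega(W)+\rot(\gamma)=\omega(W)+q(\gamma)$.

(iii) A disk in $\wt X$ bounded by the loop $\beta+g\beta$ projects to a map
$A:\RP^2\to X$ representing $g$. Its intersections with the $F_c$ compute
$\lambda(f,A)$, and its relative $w_2$ is $w_2(A)$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec:thm1}

Let $\W$ and $\W'$ be Whitney systems for $f$. Each double point is a corner of
one disk from each system. The disks therefore fall into cyclic sequences
$W_1,W_1',\dots,W_r,W_r'$ in which consecutive disks share a corner. We call
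these sequences \emph{necklaces}.

In the same way, following arcs of $\W$ forwards and arcs of $\W'$ backwards
gives closed curves $C_1,C_2,\dots$ in $S^2$. Each marked point is a vertex of
exactly one $C_j$, and the vertices of $C_j$ have a common label $g_j$. After one
trip around a necklace, such a curve arrives either at its starting point or at
the other preimage of the same double point. In the first case the necklace
carries two of the curves. In the second it carries one, and we call it
\emph{twisted}.

\begin{lem}\label{compare}
The label $g$ of a twisted necklace satisfies $g^2=1$, and
$$
\tau(\W)-\tau(\W')=\sum_{\text{\rm twisted necklaces}}\rho(g)\ \in T_0 .
$$
\end{lem}

The theorem follows at once. By the lemma, $\tau(f)\in T$ is independent of the
Whitney system. It is clearly unchanged by isotopies. Given a finger move,
compute $\tau$ with a system that misses the guiding arc. The move adds one disk
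of value zero, so it does not change $\tau$. Now apply (P1). \qed

\begin{proof}[Proof of Lemma~\ref{compare}]
Make both systems standard. Write $C_j=\alpha_j-\alpha_j'$, where $\alpha_j$ is
a sum of arcs of $\W$ and $\alpha_j'$ is a sum of arcs of $\W'$. The radii in the
disks $D_x$ cancel, so $C_j$ is a cycle in $S$. We lift it to $S_1$.

\medskip\noindent\emph{The symmetric matrix.}
Using winding numbers and intersection numbers in $\C$, put
$$
\ell_{jk}:=\sum_{x\text{ a vertex of }C_k}\e_x\wind(C_j,x)
=\alpha_k\cdot C_j=\alpha_k'\cdot C_j .
$$
For $j\ne k$ we have $\alpha_j\cap\alpha_k=\emptyset=\alpha_j'\cap\alpha_k'$, and
so
\begin{equation}\label{sym}
\ell_{jk}=-\alpha_k\cdot\alpha_j'=\alpha_j'\cdot\alpha_k=\ell_{kj}.
\end{equation}
In $H_1S$ we have $C_j=\sum_x\wind(C_j,x)\,c_x$. By Lemma~\ref{local}(i),
$L(c_x)=\e_xm_{g_x}$ in $H_{1g_j}$. Using \eqref{sym} and antisymmetry, we get
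\begin{equation}\label{diag}
\sum_j(1,g_j,L(C_j))=\sum_{j,k}\ell_{jk}\,(1,g_j,g_k)
=\sum_j\ell_{jj}\,(1,g_j,\theta).
\end{equation}

Now fix a necklace $W_1,W_1',\dots,W_r,W_r'$, and let $N$ be the set of indices
of the one or two curves it carries. We claim that it contributes
\begin{equation}\label{claim}
\sum_{j\in N}\Big((1,g_j,L(C_j))+\ell_{jj}\,(1,g_j,\theta)\Big)
\end{equation}
to $\tau(\W)-\tau(\W')$, plus $\rho(g)$ if it is twisted. This proves the lemma,
since by \eqref{diag} and $2\theta=0$ the expressions \eqref{claim} add up to
zero.

Lift $W_1$ so that it has type $(1,g)$. Going once along the necklace, choose
the lift and first arc of each disk to agree with those of its predecessor at
their common corner. All the disks then have type $(1,g)$. Let $\Gamma$ and
$\Gamma'$ be the sums of the lifted Whitney curves of the $W_i$ and of the
$W_i'$. The form $q$ is additive on disjoint curves. So by
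Lemma~\ref{local}(ii) the necklace contributes
$$
(1,g,L(\Gamma-\Gamma'))+\big(q(\Gamma)+q(\Gamma')\big)(1,g,\theta).
$$

\medskip\noindent\emph{The first term.}
The hyperbolas at common corners cancel in $\Gamma-\Gamma'$, leaving
$$
\Gamma-\Gamma'=u-u^*+\kappa_1-\kappa_0 .
$$
Here $u\subset S_1$ is the path formed by the first arcs, and $u^*\subset S_g$
is the path formed by the second arcs. The paths $\kappa_0$ and $\kappa_1$ are
the initial and final lifted hyperbolas, oriented from $u$ to $u^*$. They cover
the same hyperbola in $\Sigma$.

If the necklace is untwisted, then $u$ is closed and $\kappa_1=\kappa_0$. Write
$N=\{j,k\}$ with $u=C_j$ and $g_j=g$. The deck transformation taking $S_g$ to
$S_1$ takes $u^*$ to $C_k$, and $g_k=g^{-1}$. Thus
$$
-(1,g,L(u^*))=(g,1,L(u^*))=(1,g_k,L(C_k)),
$$
and in the same way $(1,g,\theta)=(1,g_k,\theta)$.

If the necklace is twisted, then $\kappa_1=-t\kappa_0$ for a deck transformation
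$t$. This $t$ exchanges $S_1$ and $S_g$, so $t=g$ and $g^2=1$. The curve carried
by the necklace is $C_j=u+gu^*$, and
$$
\Gamma-\Gamma'=C_j-(\beta+g\beta),\qquad\text{where }\beta:=\kappa_0+u^* .
$$
The path $\beta$ joins a point to its image under $g$, so Lemma~\ref{local}(iii)
applies.

So in both cases the first term is $\sum_{j\in N}(1,g_j,L(C_j))$, plus $\rho(g)$
if the necklace is twisted.

\medskip\noindent\emph{The second term.}
In $H_1(\Sigma;\Z/2)$ all the hyperbolas cancel, so $\Gamma'=\Gamma+C$ with
$C:=\sum_{j\in N}C_j$. By Lemma~\ref{local}(i), $q(C)=0$. The class $\Gamma$
crosses $c_x$ once if $x$ is a vertex of some $C_k$ with $k\in N$, and misses it
otherwise. By (P3) and \eqref{sym},
$$
q(\Gamma)+q(\Gamma')=\Gamma\cdot C=\sum_{j,k\in N}\ell_{jk}
=\sum_{j\in N}\ell_{jj}\pmod 2 .
$$
This gives the remaining part of \eqref{claim}.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec:thm2}

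A framed Whitney disk whose interior misses the sphere has value zero, so one
direction follows from Theorem~\ref{thm1}. The other rests on the following
lemma.

\begin{lem}\label{zero}
If $\tau(f)=0$, then after finger moves $f$ has a Whitney system in which every
disk has value zero.
\end{lem}

We first deduce the theorem. By (P2), the relators defining $H_{ab}$ are realized
by tubing into spheres and by boundary twists, and even twisting is removed by
cusps. So we may assume that each disk $W$ is framed and that
$\Int\wt W\cdot F_c=0$ for all $c$.

The points of $\Int W\cap f$ can then be paired by secondary Whitney disks $V$.
Choose their arcs on $f$ disjoint from each other and from the Whitney arcs; this
is possible because disjoint arcs do not separate $S^2$. Frame each $V$ by
boundary twists along its arc on $W$. Remove each point of $\Int V\cap f$ by a
finger move of $f$ along $V$ and across the arc of $V$ on $f$. The new double
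points come with framed Whitney disks whose interiors miss $f$. Finally do the
Whitney moves on the disks $W$ along the $V$. These are regular homotopies of
the interiors of the $W$, so they preserve the framings. They remove all of
$\Int W\cap f$ and create intersections only among Whitney disks. \qed

\begin{proof}[Proof of Lemma~\ref{zero}]
We use four operations on Whitney systems. Each leaves the values of the other
disks unchanged.

\medskip\noindent(a) \emph{Add a disk of any type $(a,b)$ and value zero.}
Do a finger move along the projection of a generic path from $F_a$ to $F_b$.

\medskip\noindent(b) \emph{Change $\tau(\W)$ by $\rho(g)$, where $g^2=1$.}
Add a disk of type $(1,g)$. Its four marked points all have label $g$. Join the
two positive ones to the two negative ones in the other way, by disjoint arcs
that miss the remaining Whitney arcs. The new Whitney circle lifts to a closed
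curve, so it bounds a Whitney disk. Use this disk in place of the one just
added. The systems before and after this replacement form exactly one twisted
necklace, and Lemma~\ref{compare} applies.

\medskip\noindent(c) \emph{Given distinct disks $W_1,W_2$ of types $(a,b)$,
$(a,c)$ and a sign $\e$, add $\e m_c$ to $\eta(W_1)$ and $\e m_b$ to
$\eta(W_2)$.}
Make the system standard, and let $x,y$ be the positive ends of the two first
arcs. Join $D_x$ to $D_y$ by an embedded path in $S$ that misses all Whitney
arcs. Let $d$ be the boundary of a thin neighborhood of the union of $D_x$,
$D_y$ and this path. Then $d=c_x+c_y$ in $H_1S$. The two first arcs cross $d$
once each, both outwards, and no other arc meets $d$.

Apply a Dehn twist about $d$ to the arcs. For a suitable direction of twisting,
this adds $\e d\subset S_a$ to the homology class of each of the two lifted
Whitney curves. Span the new curves by Whitney disks. Since $q(d)=0$, the value
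of $q$ on each curve changes by $1$. By Lemma~\ref{local}, both values change by
$$
\e L(d)+\theta=\e(m_b+m_c-2m_a)+\theta .
$$
This equals $\e m_c$ in $H_{ab}$ and $\e m_b$ in $H_{ac}$.

\medskip\noindent(d) \emph{Given distinct disks $W_1,W_2$ of type $(a,b)$ and
$\zeta\in H_{ab}$, add $\zeta$ to $\eta(W_1)$ and subtract it from
$\eta(W_2)$.}
It suffices to treat $\zeta=\e m_c$. Add a disk $W_3$ of type $(a,c)$. Apply (c)
to $W_1,W_3$ with sign $\e$, and to $W_2,W_3$ with sign $-\e$. The value of
$W_3$ returns to zero.

\medskip
Let $G$ be the direct sum of all the $H_{ab}$, modulo deck transformations and
the relations $(a,b,\eta)=-(b,a,\eta)$. The sum defining $\tau(\W)$ makes sense
in $G$. The group $T_0$ is the quotient of $G$ by the BC relators
$(a,b,m_c)+(a,c,m_b)$. Since $\tau(f)=0$, operation (b) makes the sum vanish in
$T_0$. Operations (a) and (c) add any BC relator with either sign, so we can
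then make the sum vanish in $G$.

The group $G$ has one direct summand for each orbit of unordered pairs
$\{F_a,F_b\}$. If a deck transformation $t$ exchanges $F_a$ and $F_b$ (with
$t=1$ when $a=b$), the summand is $H_{ab}/(1+t)H_{ab}$. Otherwise it is
$H_{ab}$. Give all disks belonging to one orbit the same type $(a,b)$, and use
(d) to collect their values on a single disk $W$. If there is no such $t$, then
$\eta(W)=0$.

Otherwise $\eta(W)=\zeta+t\zeta$ for some $\zeta$. Add a disk $W'$ of type
$(a,b)$, and move $\zeta$ from $W$ to $W'$. Translate the lift of $W'$ by $t$
and take its other arc as the first. It again has type $(a,b)$, and its value is
now $-t\zeta$. Moving this back to $W$ leaves both values zero. The auxiliary
disks introduced by (d) all have value zero, so only finitely many orbits need
to be treated.
\end{proof}

\section{The invariant for $n$ immersed spheres}\label{sec:n}

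Let $f_1,\dots,f_n$ have $\mu(f_i)=0$ and $\lambda(f_i,f_j)=0$ for $i\ne j$. Let
$a,b,c$ now range over the lifts of all the $f_i$, a set on which $\pi$ acts
freely. Define $H$, $T_0$, $T$ and $\tau$ by means of triples of lifts, as in
Section~\ref{sec:tau}. There is an $\RP^2$-relation for each pair of lifts
exchanged by a deck transformation. Sorting the entries of each triple by their
spheres gives the presentation of the target group in \cite[\S8]{ST}. The
following is Theorem~4 of \cite{ST}.

\begin{thm}
The element $\tau(f_1,\dots,f_n)\in T$ depends only on the homotopy classes of
the $f_i$. It vanishes exactly when, after a homotopy, all intersections and
self-intersections are paired by framed Whitney disks whose interiors miss every
$f_i$.
\end{thm}

\begin{proof}
The surface $S$ is now a disjoint union of $n$ planar surfaces. For a marked
point or a curve in the $i$th of these, read $F_1$ and $S_1$ as belonging to the
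based lift of $f_i$. Put $\ell_{jk}=0$ when $C_j$ and $C_k$ lie in different
spheres. With these conventions, Sections~\ref{sec:surface}--\ref{sec:thm2}
apply as written.
\end{proof}

\begin{thebibliography}{KPRT}

\bibitem[CST]{CST} J Conant, R Schneiderman, P Teichner, \emph{Universal
quadratic forms and Whitney tower intersection invariants}, arXiv:1207.0109.

\bibitem[FK]{FK} M Freedman, R Kirby, \emph{A geometric proof of Rochlin's
theorem}, Proc. Sympos. Pure Math. 32, Part 2 (1978) 85--97.

\bibitem[FQ]{FQ} M Freedman, F Quinn, \emph{Topology of 4-manifolds}, Princeton
Math. Series 39, Princeton Univ. Press (1990).

\bibitem[J]{J} D Johnson, \emph{Spin structures and quadratic forms on
surfaces}, J. London Math. Soc. (2) 22 (1980) 365--373.

\bibitem[KPRT]{KPRT} D Kasprowski, M Powell, A Ray, P Teichner, \emph{Embedding
surfaces in 4-manifolds}, arXiv:2201.03961.

\bibitem[KPT]{KPT} D Kasprowski, M Powell, P Teichner, \emph{The
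Kervaire--Milnor invariant in the stable classification of spin 4-manifolds},
arXiv:2105.12153.

\bibitem[M]{M} Y Matsumoto, \emph{Secondary intersectional properties of
4-manifolds and Whitney's trick}, Proc. Sympos. Pure Math. 32, Part 2 (1978)
99--107.

\bibitem[Sch1]{Sch1} R Schneiderman, \emph{Stable concordance of knots in
3-manifolds}, arXiv:0812.4696.

\bibitem[Sch2]{Sch2} R Schneiderman, \emph{Introduction to Whitney towers},
arXiv:2012.01475.

\bibitem[ST]{ST} R Schneiderman, P Teichner, \emph{Higher order intersection
numbers of 2-spheres in 4-manifolds}, Algebr. Geom. Topol. 1 (2001) 1--29.

\bibitem[S]{S} R Stong, \emph{Existence of $\pi_1$-negligible embeddings in
4-manifolds: a correction to Theorem 10.5 of Freedman and Quinn}, Proc. Amer.
Math. Soc. 120 (1994) 1309--1314.

\bibitem[W]{W} C\,T\,C Wall, \emph{Surgery on compact manifolds}, Academic Press
(1970).

\bibitem[Y]{Y} M Yamasaki, \emph{Whitney's trick for three 2-dimensional
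homology classes of 4-manifolds}, Proc. Amer. Math. Soc. 75 (1979) 365--371.

\end{thebibliography}
\end{document}
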